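\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Wsph}{W_{\mathrm{sph}}}
\newcommand{\PS}{\Q\langle\langle\cA\rangle\rangle}

\title[Reciprocity for arbitrary Coxeter groups]{Reciprocity for the greedy normal form\\ of an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

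\begin{abstract}
We prove that the characteristic series of the greedy normal form of a Coxeter group satisfies reciprocity if and only if the nerve is Eulerian and the Coxeter diagram has no induced path on three vertices with finite labels. For every Coxeter group with Eulerian nerve, we show that this series is congruent modulo the braid relations to a rational series that does satisfy reciprocity. The first result extends a theorem of Scott on right-angled groups as far as it can go, and the second answers a question of his.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Background.}
Let $(W,S)$ be a Coxeter system with $S$ finite and Coxeter matrix $m$. Its {\em nerve} $N$ is the simplicial complex of {\em spherical} sets, those $\sigma\subseteq S$ (including $\emptyset$) that generate a finite subgroup $W_\sigma$. We write $w_\sigma$ for the longest element of $W_\sigma$. For $\eps=\pm1$, we say that $N$ is {\em Eulerian of sign $\eps$} if
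\begin{equation}\label{eq:euler}
\sum_{\tau\in N,\ \tau\supseteq\sigma}(-1)^{|\tau|}=\eps\qquad\text{for all }\sigma\in N.
\end{equation}
With $\eps=(-1)^{k+1}$, this is the condition on Euler characteristics of links that defines an Eulerian $k$-sphere. Extending an observation of Serre \cite{Serre} on affine groups, Charney and Davis \cite{CD} proved that for such a nerve the growth series $\gamma(z)=\sum_w z^{|w|}$ satisfies $\gamma(1/z)=\eps\gamma(z)$.

Scott \cite{Scott} found a noncommutative refinement. Take a free variable $x_\sigma$ for each $\sigma$ in $\cA=N\setminus\{\emptyset\}$, and let $D(w)=\{s\in S: |sw|<|w|\}$. The {\em greedy normal form} $g(w)$ is the word defined by
\[g(1)=1,\qquad g(w)=x_\sigma\, g(w_\sigma w)\quad\text{where }\sigma=D(w)\ne\emptyset,\]
and its {\em characteristic series} is $\chi=\sum_{w\in W}g(w)$. Scott proved that $\chi$ is always rational \cite[Theorem~1]{Scott}. He defined a {\em reciprocal} $\chi^*$ by inverting every variable, and proved that $\chi^*=\eps\chi$ when $W$ is right-angled and $N$ is Eulerian \cite[Theorem~2]{Scott}. He also showed that the formula fails for $\tilde B_2$, and asked for an identity involving $\chi$ that specializes to the usual reciprocity formulas when $W$ is not right-angled.

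Later work on this formula has concerned cubical geometry. Okun and Scott \cite{OS1} related reciprocity for right-angled groups to Poincar\'e duality, and Scott \cite{Scott2} extended the formula to Eulerian nonpositively curved cube complexes; see also \cite{OS2}. For general Coxeter groups, the same normal form appears in \cite{MOP} as the ``standard language'', and Dyer \cite{Dyer} has related the commutative growth series to Eulerian posets. We know of no earlier reciprocity theorem for $\chi$ outside the right-angled case.

{\bf Classification Results.}
We call $(r,s,t)\in S^3$ an {\em obstructing triple} if
\[m(r,t)=2,\qquad 3\le m(r,s)<\infty,\qquad 3\le m(s,t)<\infty.\]
Our main theorem says that these triples are the only obstruction to reciprocity when the nerve is Eulerian, and that the hypothesis on the nerve is necessary.

\begin{Theorem}\label{thm:A}
Let $(W,S)$ be any Coxeter system and let $\eps=\pm1$. The following are equivalent.
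\begin{enumerate}
\item[(a)] The reciprocal $\chi^*$ exists and $\chi^*=\eps\chi$.
\item[(b)] For every $d$, the identity $\chi(X^{-1})=\eps\chi(X)$ holds for generic tuples $X=(X_\sigma)$ of $d\times d$ matrices.
\item[(c)] $N$ is Eulerian of sign $\eps$, and there is no obstructing triple.
\end{enumerate}
\end{Theorem}

Right-angled groups have no obstructing triples, so Theorem~\ref{thm:A} contains Scott's theorem. Neither do groups of large type, even groups with flag nerve, or reflection groups of compact polygons with at least four sides.

{\bf General Reciprocity Results.}
When there is an obstructing triple, the series can be corrected. Let $M$ be the Artin monoid of $(W,S)$, let $\mathbf w\in M$ be the element represented by any reduced word for $w\in W$, and let $\Q[[M]]$ be the ring of formal sums of elements of $M$. The substitution $x_\sigma\mapsto\mathbf w_\sigma$ defines a homomorphism $\pi$ from power series to $\Q[[M]]$, and $\pi(\chi)=\sum_w\mathbf w$.

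A representation of the Artin group is a tuple $Y=(Y_s)_{s\in S}$ of invertible complex matrices satisfying the braid relations. The tuple $Y^{-1}=(Y_s^{-1})$ is another one. We let $Y_w$ be the image of $\mathbf w$ and set
\[\gamma(Y;z)=\sum_{w\in W}Y_w\,z^{|w|}.\]
This is a specialization of $\chi$, so it is a rational function of $z$. Series of this kind were studied for Hecke algebras by Gyoja \cite{Gyoja}; see also \cite{KY}.

\begin{Theorem}\label{thm:B}
Let $(W,S)$ be any Coxeter system and let $\eps=\pm1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $N$ is Eulerian of sign $\eps$.
\item[(b)] There is a rational power series $\hat\chi$ in the free variables $x_\sigma$ such that $\pi(\hat\chi)=\pi(\chi)$, the reciprocal $\hat\chi^*$ exists, and $\hat\chi^*=\eps\hat\chi$.
\item[(c)] $\gamma(Y^{-1};1/z)=\eps\gamma(Y;z)$ for every representation $Y$ of the Artin group.
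\item[(d)] The identity in {\rm(c)} holds whenever $Y$ factors through a finite quotient of $W$.
\end{enumerate}
\end{Theorem}

Statement (b) answers Scott's question. When there is no obstructing triple one can take $\hat\chi=\chi$, and one-dimensional $Y$ give the multivariable formula of Charney and Davis. Statement (c) by itself can also be derived by running the classical argument with matrix coefficients. The point of (b) is that the identity lifts to free variables.

Both proofs use an involution $\theta$ of a finite-dimensional space of functions on $W$. In the right-angled case the matrix of $\theta$ is, up to sign, Scott's anti-incidence matrix.

{\bf Organization.}
Section~\ref{s:series} discusses reciprocals and derives a necessary condition for reciprocity. Section~\ref{s:coxeter} collects facts about Coxeter groups, and Section~\ref{s:theta} introduces $\theta$. We prove Theorem~\ref{thm:B} in Section~\ref{s:general}, and the two directions of Theorem~\ref{thm:A} in Sections~\ref{s:suff} and~\ref{s:nec}. Section~\ref{s:appl} gives applications and examples.

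\section{The reciprocal of a rational series}\label{s:series}

Let $\PS$ be the ring of power series in the noncommuting variables $x_\sigma$. We write $\langle\lambda,a\rangle$ for the coefficient of the word $a$ in $\lambda$. A series is {\em rational} if it has a {\em representation}
\[\lambda=A(I-Q)^{-1}B,\qquad Q=\sum_{\sigma\in\cA} x_\sigma Q_\sigma,\]
where $A$, $Q_\sigma$ and $B$ are a row, square matrices and a column over $\Q$.

Let $\Q((\cA))$ be the ring of those formal sums of reduced words in the $x_\sigma^{\pm1}$ in which the number of inverted letters per word is bounded. Put $\overline Q=\sum x_\sigma^{-1}Q_\sigma$. If $I-\overline Q$ is invertible over $\Q((\cA))$ for some representation, we say that the {\em reciprocal} $\lambda^*=A(I-\overline Q)^{-1}B$ exists. It is independent of the representation \cite[Proposition~4.1]{Scott}.

We shall also use a weaker notion, which needs no existence hypothesis. Let $K_d$ be the field of rational functions over $\Q$ in the entries of a tuple $X=(X_\sigma)$ of $d\times d$ matrices, and let $\cF=\prod_{d\ge1}\operatorname{Mat}_d(K_d)$. Substituting $X$ in a representation of $\lambda$ gives an element $\lambda(X)$ of $\cF$. Its Taylor series at $0$ is $\sum_a\langle\lambda,a\rangle a(X)$, so it depends only on $\lambda$. It also determines $\lambda$: one evaluates it on the operators of left multiplication by the $x_\sigma$ on the free algebra modulo words of length greater than $n$. We therefore regard the rational series as a subring of $\cF$.

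The formula $f^\circ(X)=f(X^{-1})$, where $X^{-1}=(X_\sigma^{-1})$, defines an automorphism of $\cF$. Condition (b) of Theorem~\ref{thm:A} reads $\chi^\circ=\eps\chi$. An identity of this kind may be evaluated at any tuple at which the matrix inverses occurring in it exist.

\begin{lemma}\label{lem:weak}
If $\lambda^*$ exists and equals $\eps\lambda$, then $\lambda^\circ=\eps\lambda$.
\end{lemma}

\begin{proof}
In an element of $\Q((\cA))$ the exponent sums of the words are bounded below, and each exponent sum occurs finitely often. So for any tuple $X$ of invertible matrices over $\Q$, the substitution $x_\sigma\mapsto zX_\sigma$ defines a homomorphism $\Q((\cA))\to\operatorname{Mat}_d(\Q((z)))$. It gives $\lambda((zX)^{-1})=\eps\lambda(zX)$ as rational functions of $z$. Thus the required identity holds on a Zariski dense set.
\end{proof}

For $\sigma\in\cA$, let $R_\sigma(\lambda)$ be the vector space spanned by the series
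\[\sum_a\langle\lambda,b\,x_\sigma a\rangle\, a,\]
where $b$ ranges over all words. The next proposition is our tool for disproving reciprocity. The use of block triangular matrices in its proof is standard in noncommutative function theory \cite{KVV}.

\begin{proposition}\label{prop:residual}
Let $\lambda$ be a rational series with $\lambda^\circ=\eps\lambda$. Then every $\mu\in R_\sigma(\lambda)$ is rational, and $(x_\sigma\mu)^\circ\in R_\sigma(\lambda)$.
\end{proposition}

\begin{proof}
There are rational series $\nu_i,\mu_i$ $(1\le i\le n)$ such that
\[\langle\lambda,b\,x_\sigma a\rangle=\sum_i\langle\nu_i,b\rangle\langle\mu_i,a\rangle\qquad\text{for all words }a,b,\]
for instance the entries of $A(I-Q)^{-1}Q_\sigma$ and $(I-Q)^{-1}B$. Choose them with $n$ minimal. Then each of the two families is linearly independent, and the $\mu_i$ form a basis of $R_\sigma(\lambda)$.

Let $X$ and $X'$ be generic tuples of sizes $d$ and $d'$, and let $H$ be a $d\times d'$ matrix. Set
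\[\tilde X_\sigma=\begin{bmatrix}X_\sigma&H\\0&X'_\sigma\end{bmatrix},\qquad
\tilde X_\tau=\begin{bmatrix}X_\tau&0\\0&X'_\tau\end{bmatrix}\quad(\tau\ne\sigma).\]
Both $I-Q(\tilde X)$ and $I-Q(\tilde X^{-1})$ are invertible, since their determinants do not involve $H$. Comparing Taylor series shows that the upper right block of $\lambda(\tilde X)$ is $\sum_i\nu_i(X)H\mu_i(X')$. The tuple $\tilde X^{-1}$ has the same shape, with $-X_\sigma^{-1}H(X'_\sigma)^{-1}$ in place of $H$. So $\lambda(\tilde X^{-1})=\eps\lambda(\tilde X)$ gives
\[-\sum_i(\nu_ix_\sigma)^\circ(X)\,H\,(x_\sigma\mu_i)^\circ(X')=\eps\sum_i\nu_i(X)\,H\,\mu_i(X').\]
Let $\ell(f)$ be a fixed matrix entry of $f(X)$, where $X$ is now a tuple over $\Q$ at which the above expressions are defined. Taking $H$ to be a matrix unit, we obtain
\[-\sum_i\ell\big((\nu_ix_\sigma)^\circ\big)\,(x_\sigma\mu_i)^\circ=\eps\sum_i\ell(\nu_i)\,\mu_i\qquad\text{in }\cF.\]
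The elements $(\nu_ix_\sigma)^\circ$ are linearly independent, and for each $d$ the allowed $X$ are Zariski dense. Hence, as $d$ and $\ell$ vary, the coefficient vectors on the left span $\Q^n$. It follows that every $(x_\sigma\mu_i)^\circ$ lies in $R_\sigma(\lambda)$.
\end{proof}

\section{Coxeter groups and the greedy normal form}\label{s:coxeter}

We use the standard root system, with simple roots $\alpha_s$ and invariant form $(\alpha_s|\alpha_t)=-\cos(\pi/m(s,t))$. Let $\Phi_\tau$ be the set of positive roots spanned by $\{\alpha_s:s\in\tau\}$, and let $\Phi(w)$ be the finite set of positive roots $\beta$ with $w^{-1}\beta<0$. Write $u\le w$ if $|w|=|u|+|u^{-1}w|$. Let $\supp(u)$ be the set of generators in a reduced word for $u$, and put $\Wsph=\bigcup_{\tau\in N}W_\tau$. The following facts are standard \cite{BB,Davis}.

\begin{enumerate}
\item If $w=s_1\cdots s_n$ is reduced, then $\Phi(w)=\{s_1\cdots s_{i-1}\alpha_{s_i}: 1\le i\le n\}$. We have $u\le w$ if and only if $\Phi(u)\subseteq\Phi(w)$, and $s\in D(w)$ if and only if $\alpha_s\in\Phi(w)$. Also $u\in W_\tau$ if and only if $\Phi(u)\subseteq\Phi_\tau$.
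\item $D(w)$ is spherical. For $\sigma\in N$, the conditions $\sigma\subseteq D(w)$, $w_\sigma\le w$, and $\sigma\cap D(w_\sigma w)=\emptyset$ are equivalent.
\item For $\tau\in N$, each $w$ factors uniquely as $p_\tau(w)w'$ with $p_\tau(w)\in W_\tau$ and $D(w')\cap\tau=\emptyset$. Lengths add in this factorization, $\Phi(p_\tau(w))=\Phi(w)\cap\Phi_\tau$, and $p_\tau(uw)=u\,p_\tau(w)$ for $u\in W_\tau$.
\item For $\tau\in N$ and $u\in W_\tau$, we have $\Phi(uw_\tau)=\Phi_\tau\setminus\Phi(u)$ and $|uw_\tau|=|w_\tau|-|u|$.
\item Three pairwise noncommuting generators never form a spherical set.
\end{enumerate}

For $v\in W$ and $\tau\in N$, we put $v^\tau=p_\tau(v)w_\tau$. By (3) and (4),
\begin{equation}\label{eq:flip}
\Phi(v^\tau)=\Phi_\tau\setminus\Phi(v),\qquad D(v^\tau)=\tau\setminus D(v).
\end{equation}
If $r$ and $t$ are distinct commuting generators, then $r\alpha_t=\alpha_t$, so
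\begin{equation}\label{eq:commute}
t\in D(v)\ \Longrightarrow\ t\in D(rv).
\end{equation}

Let $\cL=\{g(w):w\in W\}$. Every suffix of a word of $\cL$ lies in $\cL$, and $x_\sigma g(v)\in\cL$ if and only if $D(w_\sigma v)=\sigma$. For a function $\phi:W\to\Q$ we write $\chi_\phi=\sum_w\phi(w)g(w)$.

Both directions of Theorem~\ref{thm:A} pass through the following condition on $(W,S)$:
\begin{equation}\tag{M}
\text{no minimal nonspherical set contains two distinct commuting generators.}
\end{equation}

\begin{lemma}\label{lem:unobstructed}
If there is no obstructing triple, then {\rm(M)} holds, and every irreducible spherical set has at most two elements.
\end{lemma}

\begin{proof}
A connected graph with no induced path on three vertices is complete. So a connected subdiagram with finite labels contains no commuting pair. This applies to irreducible spherical sets, which therefore have at most two elements by (5). It also applies to minimal nonspherical sets with at least three elements. A nonspherical pair does not commute.
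\end{proof}

The next lemma is related to the description of the smallest Garside family in the large type and right-angled cases \cite[Proposition~5.1]{DDH}.

\begin{lemma}\label{lem:closure}
Assume {\rm(M)}. If $u\in\Wsph$, $u\le w$ and $r\in D(w)$, then $\supp(u)\cup\{r\}$ is spherical.
\end{lemma}

\begin{proof}
Suppose not, and let $P$ be a minimal nonspherical subset. Then $r\in P$ and $r\notin\supp(u)$. By (M) and (5), $P$ consists of two or three pairwise noncommuting generators.

Take a reduced word $u=s_1\cdots s_n$, and let $i$ be least with $P\setminus\{r\}\subseteq\{s_1,\dots,s_i\}$. Put $t=s_i$, so that $t$ does not occur among $s_1,\dots,s_{i-1}$. For $j\le i$ let $\beta_j=s_j\cdots s_{i-1}\alpha_t$, and let $\beta=\beta_1\in\Phi(u)$. Each $\beta_j$ has $\alpha_t$-coefficient $1$. For $j<i$,
\[(\alpha_{s_j}|\beta_{j+1})=(s_{i-1}\cdots s_{j+1}\alpha_{s_j}\,|\,\alpha_t)\le0,\]
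because $s_{i-1}\cdots s_{j+1}\alpha_{s_j}$ is a positive root not involving $\alpha_t$. So no coefficient decreases in passing from $\beta_{j+1}$ to $\beta_j$.

We claim that $(\alpha_r|\beta)\le-1$. Since $\beta$ does not involve $\alpha_r$, each simple root occurring in $\beta$ contributes nonpositively. If $P=\{r,t\}$, then $\alpha_t$ contributes $-1$. If $P=\{r,s,t\}$, let $j<i$ be greatest with $s_j=s$. Then $\beta_{j+1}$ does not involve $\alpha_s$, so $(\alpha_s|\beta_{j+1})\le(\alpha_s|\alpha_t)\le-\frac12$. Hence $\beta_j$ and $\beta$ have $\alpha_s$-coefficient at least $1$. Now $\alpha_s$ and $\alpha_t$ each contribute at most $-\frac12$, and the claim follows.

Put $c=-(\alpha_r|\beta)\ge1$, and define $n_0=0$, $n_1=1$, $n_{k+1}=2cn_k-n_{k-1}$. This sequence is strictly increasing. The vectors $n_{k+1}\alpha_r+n_k\beta$ are the roots $\alpha_r,\ r\beta,\ rs_\beta\alpha_r,\dots$, where $s_\beta$ is the reflection in $\beta$. Since $\alpha_r,\beta\in\Phi(w)$, these infinitely many roots all lie in $\Phi(w)$, which is impossible.
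\end{proof}

\section{The duality operator}\label{s:theta}

For $u\in\Wsph$, let $e_u$ be the indicator function of $\{w\in W:u\le w\}$, and let $V$ be the span of these functions over $\Q$. The matrix $(e_u(u'))$ is unitriangular, so the $e_u$ form a basis of $V$. For the same reason, the $e_u$ with $u\in W_\tau$ span the space of all functions $f\circ p_\tau$ with $f:W_\tau\to\Q$. In particular $V$ contains the constant function $\mathbf 1$.

For $\sigma\in N$, the indicator function of $\{w:D(w)=\sigma\}$ is
\begin{equation}\label{eq:d}
d_\sigma=\sum_{\tau\in N,\ \tau\supseteq\sigma}(-1)^{|\tau|-|\sigma|}e_{w_\tau}\in V.
\end{equation}
We write $\delta=d_\emptyset$ for the indicator function of the identity. Let $V_\sigma$ be the span of the $e_u$ with $D(u)\supseteq\sigma$, and define $(T_\sigma\phi)(w)=\phi(w_\sigma w)$.

\begin{lemma}\label{lem:V}\hfill
\begin{enumerate}
\item[(a)] A function in $V$ lies in $V_\sigma$ if and only if it is supported on $\{w:D(w)\supseteq\sigma\}$.
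\item[(b)] $T_\sigma V_\sigma\subseteq V$.
\item[(c)] If {\rm(M)} holds, then $d_\sigma V\subseteq V$ for all $\sigma\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $u\le w$ implies $D(u)\subseteq D(w)$, the functions in $V_\sigma$ have the stated support. If $\phi=\sum c_ue_u\notin V_\sigma$, take $u$ minimal with $c_u\ne0$ and $D(u)\not\supseteq\sigma$. Then $\phi(u)=c_u\ne0$.

(b) The space $V_\sigma$ lies in the span of the functions $f\circ p_\tau$ with $\tau\supseteq\sigma$. By (3), $T_\sigma$ permutes these functions.

(c) Let $u\in\Wsph$, $r\in S$ and $\tau=\supp(u)\cup\{r\}$. If $\tau$ is spherical, then $e_re_u$ factors through $p_\tau$. Otherwise $e_re_u=0$ by Lemma~\ref{lem:closure}. So $e_rV\subseteq V$, and $d_\sigma$ is a polynomial in the $e_r$.
\end{proof}

\begin{definition}
The {\em duality operator} on functions $\phi:W\to\Q$ is given by
\[(\theta\phi)(v)=\sum_{\tau\in N}(-1)^{|\tau|}\phi(v^\tau).\]
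\end{definition}

\begin{theorem}\label{thm:theta}
Suppose that $N$ is Eulerian of sign $\eps$.
\begin{enumerate}
\item[(a)] For $\tau\in N$ and $f:W_\tau\to\Q$, we have $\theta(f\circ p_\tau)(v)=\eps f(v^\tau)$.
\item[(b)] $\theta$ restricts to an involution of $V$, with $\theta\mathbf1=\eps\mathbf1$ and $\theta\delta=\delta$.
\item[(c)] On $V_\sigma$ we have $T_\sigma\theta=\theta T_\sigma$, and this operator $\kappa_\sigma$ is an involution of $V_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u\in\Wsph$ and $\eta\in N$. By \eqref{eq:flip}, $u\le v^\eta$ if and only if $\supp(u)\subseteq\eta$ and $\Phi(u)\cap\Phi(v)=\emptyset$. Summing over $\eta$ and using \eqref{eq:euler} gives
\begin{equation}\label{eq:thetae}
(\theta e_u)(v)=\begin{cases}\eps&\text{if }\Phi(u)\cap\Phi(v)=\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $u\in W_\tau$ the right side is $\eps e_u(v^\tau)$, so (a) follows by linearity.

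By (a), $\theta$ acts on the functions $f\circ p_\tau$ by multiplying the argument of $f$ on the right by $w_\tau$ and the value by $\eps$. Hence $\theta V\subseteq V$, $\theta^2=1$ on $V$, and $\theta\mathbf 1=\eps\mathbf1$. Also $v^\tau=1$ exactly when $\tau\subseteq D(v)$, so $(\theta\delta)(v)=\sum_{\tau\subseteq D(v)}(-1)^{|\tau|}=\delta(v)$. This proves (b).

For $\tau\supseteq\sigma$, the operator $T_\sigma$ multiplies the argument of $f$ on the left by $w_\sigma$. So $T_\sigma$ and $\theta$ are commuting involutions of the span of these $f\circ p_\tau$, which contains $V_\sigma$. If $D(u)\supseteq\sigma$, then by \eqref{eq:thetae} the function $\theta e_u$ is supported on $\{v:D(v)\cap\sigma=\emptyset\}$. By (2), $T_\sigma\theta e_u$ is then supported on $\{w:D(w)\supseteq\sigma\}$, and it lies in $V_\sigma$ by Lemma~\ref{lem:V}(a).
\end{proof}

\begin{remark}
If $W$ is right-angled, the $d_\sigma$ form a basis of $V$. The value $(\theta d_\sigma)(w_\tau)$ is $(-1)^{|\sigma|}$ if $\tau$ misses the star of $\sigma$, and $0$ otherwise. So the matrix of $-\theta$ is the anti-incidence matrix of \cite[Section~7]{Scott}, and (b) recovers Scott's theorem that this matrix is an involution.
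\end{remark}

\section{Reciprocity modulo the braid relations}\label{s:general}

We now use $\theta$ to construct reciprocal series. The input is the following decomposition of $V$.

\begin{definition}
Suppose that $N$ is Eulerian. A {\em self-dual splitting} is a family of subspaces $U_\sigma\subseteq V_\sigma$ $(\sigma\in\cA)$ such that
\[V=\Q\delta\oplus\bigoplus_{\sigma\in\cA}U_\sigma\qquad\text{and}\qquad\kappa_\sigma U_\sigma=U_\sigma.\]
\end{definition}

\begin{proposition}\label{prop:split}
If $N$ is Eulerian, a self-dual splitting exists.
\end{proposition}

\begin{proof}
The space $V_\sigma$ is spanned by eigenvectors of the involution $\kappa_\sigma$. Hence the subspace $\sum_{\tau\supsetneq\sigma}V_\tau$ has a complement $U_\sigma$ in $V_\sigma$ spanned by eigenvectors. By downward induction, $V_\sigma=\sum_{\tau\supseteq\sigma}U_\tau$. So the $U_\sigma$ together span the same space as the $e_u$ with $u\ne1$, namely $\{\phi\in V:\phi(1)=0\}$. The dimension of $U_\sigma$ is the number of $u\in\Wsph$ with $D(u)=\sigma$. These dimensions add up to $\dim V-1$, so the sum is direct.
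\end{proof}

\begin{theorem}\label{thm:split}
Suppose that $N$ is Eulerian of sign $\eps$, and let $(U_\sigma)$ be a self-dual splitting. Then there is a rational series $\hat\chi$ such that $\pi(\hat\chi)=\pi(\chi)$, the reciprocal $\hat\chi^*$ exists, and $\hat\chi^*=\eps\hat\chi$. If each $U_\sigma$ consists of functions supported on $\{w:D(w)=\sigma\}$, then $\hat\chi=\chi$.
\end{theorem}

\begin{proof}
Choose a basis $\phi_0=\delta,\phi_1,\dots,\phi_n$ of $V$ such that, for $i\ge1$, we have $\phi_i\in U_{\sigma_i}$ and $\kappa_{\sigma_i}\phi_i=c_i\phi_i$ with $c_i=\pm1$. Then $T_{\sigma_i}\phi_i=c_i\theta\phi_i$. Define a matrix $J$ and a row $A$ by
\[\theta\phi_i=\sum_jJ_{ij}\phi_j,\qquad \mathbf1=\sum_iA_i\phi_i.\]
Let $B=[1\ 0\ \cdots\ 0]^T$ and $E=BB^T$. Theorem~\ref{thm:theta}(b) says that
\[J^2=I,\qquad AJ=\eps A,\qquad EJ=E.\]
Now set
\[Z_0=\operatorname{diag}(0,c_1x_{\sigma_1},\dots,c_nx_{\sigma_n}),\qquad Q=Z_0J,\qquad\hat\chi=A(I-Q)^{-1}B.\]

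Put $G(\phi)=\sum_w\phi(w)\mathbf w\in\Q[[M]]$. Then $G(\phi_0)=1$. For $i\ge1$, the function $\phi_i$ is supported on elements $w\ge w_{\sigma_i}$, so
\[G(\phi_i)=\mathbf w_{\sigma_i}G(T_{\sigma_i}\phi_i)=c_i\mathbf w_{\sigma_i}\sum_jJ_{ij}G(\phi_j).\]
Thus the column $G$ with entries $G(\phi_i)$ satisfies $G=B+\pi(Q)G$. It follows that $\pi(\hat\chi)=AG=G(\mathbf1)=\pi(\chi)$. If each $\phi_i$ is supported on $\{w:D(w)=\sigma_i\}$, then $\chi_{\phi_i}=x_{\sigma_i}\chi_{T_{\sigma_i}\phi_i}$ already holds in $\PS$, and the same argument gives $\hat\chi=\chi$.

The remaining calculation is the one in \cite[Section~8]{Scott}. The diagonal matrix $Z=Z_0-E$ is invertible over $\Q((\cA))$, with $Z\overline{Z_0}=I-E$ and $ZB=-B$. We have
\[Z(I-\overline Q)=Z_0-E-(I-E)J=Z_0-J=-(I-Q)J.\]
So $I-\overline Q$ has the inverse $-J(I-Q)^{-1}Z$, and
\[\hat\chi^*=-AJ(I-Q)^{-1}ZB=\eps A(I-Q)^{-1}B=\eps\hat\chi.\qedhere\]
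\end{proof}

For the converse, let $\rho$ range over the complex matrix representations of $W$ with finite image, and put
\[\Gamma_\rho(\phi;z)=\sum_w\phi(w)\rho(w)z^{|w|}.\]
These series together determine $\phi$. Indeed, $W$ is finitely generated and linear, hence residually finite. So the elements of any given length are linearly independent in the regular representation of some finite quotient.

The next proof adapts the parabolic factorization of growth series used in \cite{Steinberg,CD}.

\begin{lemma}\label{lem:twisted}
Suppose that $\Gamma_\rho(\mathbf1;1/z)=\eps\Gamma_\rho(\mathbf1;z)$ for all $\rho$. Then $N$ is Eulerian of sign $\eps$. Moreover, for every $\phi\in V$ the series $\Gamma_\rho(\phi;z)$ is rational and
\[\Gamma_\rho(\phi;1/z)=\Gamma_\rho(\theta\phi;z).\]
\end{lemma}

\begin{proof}
Fix $\tau\in N$. For $f:W_\tau\to\Q$, let $P_f(z)=\sum_{u\in W_\tau}f(u)\rho(u)z^{|u|}$ and $f'(u)=f(uw_\tau)$. Write $P$ for $P_f$ when $f$ is the constant $1$. By (3) and (4),
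\begin{align*}
\Gamma_\rho(f\circ p_\tau;z)&=P_f(z)P(z)^{-1}\Gamma_\rho(\mathbf1;z),\\
P_f(1/z)&=P_{f'}(z)\,\rho(w_\tau)z^{-|w_\tau|}.
\end{align*}
Combining these with the hypothesis gives
\begin{equation}\label{eq:twisted}
\Gamma_\rho(f\circ p_\tau;1/z)=\eps\,\Gamma_\rho(f'\circ p_\tau;z).
\end{equation}
If $f\circ p_\tau=e_{w_\tau}$, then $f'\circ p_\tau$ is the indicator function of $\{v:D(v)\cap\tau=\emptyset\}$. Apply \eqref{eq:twisted} to each term of $\delta=\sum_\tau(-1)^{|\tau|}e_{w_\tau}$. Since $\Gamma_\rho(\delta;z)=I$, we find
\[\sum_{\tau\in N,\ \tau\cap D(v)=\emptyset}(-1)^{|\tau|}=\eps\,\delta(v)\qquad\text{for all }v\in W.\]
Taking $v=w_\eta$ and using inclusion-exclusion, we get for every $\sigma\in N$
\[\sum_{\tau\supseteq\sigma}(-1)^{|\tau|}=\sum_{\eta\subseteq\sigma}(-1)^{|\eta|}\sum_{\tau\cap\eta=\emptyset}(-1)^{|\tau|}=\eps.\]
So $N$ is Eulerian. The last assertion now follows from \eqref{eq:twisted} and Theorem~\ref{thm:theta}(a).
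\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:split} and Theorem~\ref{thm:split} show that (a) implies (b).

Assume (b), so that $\hat\chi^\circ=\eps\hat\chi$ by Lemma~\ref{lem:weak}. Evaluate this at $X_\sigma=z^{|w_\sigma|}Y_{w_\sigma}$. This is allowed for generic $z$, since $I-Q(X)$ tends to $I$ as $z\to0$, and $I-Q(X^{-1})$ tends to $I$ as $z\to\infty$. Since $\pi(\hat\chi)=\pi(\chi)$, we have $\hat\chi(X)=\gamma(Y;z)$. The reverse of a reduced word for $w_\sigma$ is again one, so $X_\sigma^{-1}=z^{-|w_\sigma|}(Y^{-1})_{w_\sigma}$. Hence $\hat\chi(X^{-1})=\gamma(Y^{-1};1/z)$, which gives (c).

Clearly (c) implies (d). Finally, $Y^{-1}=Y$ for a representation of $W$, so (d) implies (a) by Lemma~\ref{lem:twisted}.
\end{proof}

\section{Reciprocity when there is no obstructing triple}\label{s:suff}

Under (M), the descent sets decompose $V$ into the subspaces $d_\sigma V$. We show that this decomposition is self-dual when there is no obstructing triple. The main step is a cancellation in the sum defining $\theta$.

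\begin{proposition}\label{prop:cancel}
Suppose that there is no obstructing triple. Let $\sigma\in\cA$, and let $\phi$ be supported on $\{w:D(w)=\sigma\}$. Then $\theta\phi$ is supported on $\{v:D(w_\sigma v)=\sigma\}$.
\end{proposition}

\begin{proof}
Fix $v$ with $D(w_\sigma v)\ne\sigma$. By \eqref{eq:flip}, the only terms of $(\theta\phi)(v)$ that can be nonzero are those indexed by
\[\mathcal T=\{\tau\in N:\tau\setminus D(v)=\sigma\}.\]
We may assume that $\mathcal T$ is nonempty. Then $\sigma\cap D(v)=\emptyset$, so $D(w_\sigma v)$ properly contains $\sigma$. Choose $r\in D(w_\sigma v)\setminus\sigma$. The set $\sigma'=\sigma\cup\{r\}$ is spherical and $w_{\sigma'}\le w_\sigma v$. Hence $u=w_\sigma w_{\sigma'}$ satisfies $u\le v$, that is,
\begin{equation}\label{eq:u}
\Phi(u)=\Phi_{\sigma'}\setminus\Phi_\sigma\subseteq\Phi(v).
\end{equation}
In particular $r\in D(v)$, so removing $r$ from a member of $\mathcal T$ gives a member of $\mathcal T$. Now let $\tau\in\mathcal T$ with $r\notin\tau$, and put $\tau'=\tau\cup\{r\}$. We shall show that $\tau'$ is spherical and that $v^{\tau'}=v^\tau$. The terms of $(\theta\phi)(v)$ then cancel in pairs.

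Suppose that $\tau'$ contains a minimal nonspherical set $P$. The set $P$ is not contained in any of the spherical sets $\tau$, $\sigma'$, $D(v)$. So it contains $r$, an element $q\in D(v)\setminus\sigma'$, and an element $s\in\sigma$. By Lemma~\ref{lem:unobstructed}, (M) holds, so no two of $q,r,s$ commute. The root $s\alpha_r$ involves both $\alpha_r$ and $\alpha_s$, and it lies in $\Phi(u)$ by \eqref{eq:u}. So $r,s\in\supp(u)$. By Lemma~\ref{lem:closure}, $\{q,r,s\}$ is spherical, contradicting (5). Thus $\tau'$ is spherical.

By \eqref{eq:flip}, it remains to show that $\Phi_{\tau'}\setminus\Phi_\tau\subseteq\Phi(v)$. Let $C$ be the irreducible component of $\tau'$ containing $r$. Then $\Phi_{\tau'}\setminus\Phi_\tau$ consists of the roots in $\Phi_C$ that involve $\alpha_r$. By Lemma~\ref{lem:unobstructed}, $|C|\le2$, so either $C\subseteq D(v)$ or $C\subseteq\sigma'$. In the first case $\Phi_C\subseteq\Phi(v)$ by (2). In the second case \eqref{eq:u} applies.
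\end{proof}

\begin{theorem}\label{thm:suff}
If $N$ is Eulerian of sign $\eps$ and there is no obstructing triple, then $\chi^*$ exists and $\chi^*=\eps\chi$.
\end{theorem}

\begin{proof}
Let $U_\sigma=d_\sigma V$. By Lemmas~\ref{lem:unobstructed} and~\ref{lem:V}, this is the space of functions in $V$ supported on $\{w:D(w)=\sigma\}$. It lies in $V_\sigma$, and $V=\Q\delta\oplus\bigoplus U_\sigma$. For $\phi\in U_\sigma$, the function $\kappa_\sigma\phi=T_\sigma\theta\phi$ lies in $V$ by Theorem~\ref{thm:theta}, and is supported on $\{w:D(w)=\sigma\}$ by Proposition~\ref{prop:cancel}. So $(U_\sigma)$ is a self-dual splitting, and Theorem~\ref{thm:split} applies with $\hat\chi=\chi$.
\end{proof}

\section{Necessity of the two conditions}\label{s:nec}

In this section we assume that $\chi^\circ=\eps\chi$. The substitution
\begin{equation}\label{eq:subst}
X_\sigma=z^{|w_\sigma|}\rho(w_\sigma)
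\end{equation}
takes a rational series $\chi_\phi$ to $\Gamma_\rho(\phi;z)$, and takes $\chi_\phi^\circ$ to $\Gamma_\rho(\phi;1/z)$. Hence Lemma~\ref{lem:twisted} applies, and $N$ is Eulerian of sign $\eps$. We next show that the conclusion of Proposition~\ref{prop:cancel} is forced for certain functions.

\begin{lemma}\label{lem:test}
Let $\sigma\in\cA$, let $b$ be a word, and let $\phi$ be the indicator function of
\[\{w: D(w)=\sigma\text{ and }b\,g(w)\in\cL\}.\]
If $\phi\in V$, then $\theta\phi$ is supported on $\{v:D(w_\sigma v)=\sigma\}$.
\end{lemma}

\begin{proof}
Since $\cL$ is closed under taking suffixes, $\chi_\phi=x_\sigma\mu$ with $\mu=\sum_a\langle\chi,b\,x_\sigma a\rangle a\in R_\sigma(\chi)$. For the same reason, every element of $R_\sigma(\chi)$ has the form $\chi_\psi$ with $\psi$ supported on $\{v:D(w_\sigma v)=\sigma\}$. By Proposition~\ref{prop:residual}, $\chi_\phi^\circ=\chi_\psi$ for such a function $\psi$. Substituting \eqref{eq:subst} and using Lemma~\ref{lem:twisted}, we obtain
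\[\Gamma_\rho(\psi;z)=\Gamma_\rho(\phi;1/z)=\Gamma_\rho(\theta\phi;z)\]
for all $\rho$. Therefore $\theta\phi=\psi$.
\end{proof}

\begin{theorem}\label{thm:nec}
If $\chi^\circ=\eps\chi$, then $N$ is Eulerian of sign $\eps$ and there is no obstructing triple.
\end{theorem}

\begin{proof}
We have already seen that $N$ is Eulerian. We first prove (M). Suppose that a minimal nonspherical set $P$ contains distinct commuting generators $r$ and $t$. Let $v=w_{P\setminus\{r\}}$. By \eqref{eq:flip}, $d_{\{r\}}(v^\tau)=1$ exactly when $\tau=\{r\}\cup\eta$ with $\eta\subseteq P\setminus\{r\}$. Such a set $\tau$ is spherical unless it equals $P$. So
\[(\theta d_{\{r\}})(v)=-\sum_{\eta\subsetneq P\setminus\{r\}}(-1)^{|\eta|}=(-1)^{|P|-1}\ne0.\]
Since $d_{\{r\}}\in V$ by \eqref{eq:d}, Lemma~\ref{lem:test} with $b$ the empty word gives $D(rv)=\{r\}$. But $t\in D(rv)$ by \eqref{eq:commute}. This contradiction proves (M).

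Now suppose that $(r,s,t)$ is an obstructing triple. The proper subsets of $P=\{r,s,t\}$ are spherical, so $P$ is spherical by (M). Let $\eta=\{r,s\}$ and
\[\phi=d_{\{t\}}\cdot T_\eta d_\eta.\]
This is the function of Lemma~\ref{lem:test} for $\sigma=\{t\}$ and $b=x_\eta$. It lies in $V$ by Lemma~\ref{lem:V}.

We evaluate $\theta\phi$ at $v=w_\eta$. By \eqref{eq:flip}, only the sets $\{t\}$, $\{r,t\}$, $\{s,t\}$ and $P$ can contribute. The first two cancel, because $v^{\{t\}}=v^{\{r,t\}}=t$. Hence
\[(\theta\phi)(v)=\phi(u_1)-\phi(u_2),\qquad u_1=sw_{\{s,t\}},\quad u_2=w_\eta w_P.\]
Since $D(w_\eta u_2)=P\ne\eta$, we have $\phi(u_2)=0$. The root $rs\alpha_t$ involves all three simple roots, so it lies in $\Phi(u_2)=\Phi_P\setminus\Phi_\eta$ but not in $\Phi(u_1)$. Thus $u_1\ne u_2$, and $w_\eta u_1$ is an element of $W_P$ other than $w_P$. Its descent set is therefore a proper subset of $P$. This descent set contains $\eta$, because $D(u_1)=\{t\}$. So $D(w_\eta u_1)=\eta$ and $\phi(u_1)=1$.

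We conclude that $(\theta\phi)(v)=1$, and Lemma~\ref{lem:test} gives $D(tv)=\{t\}$. But $r\in D(tv)$ by \eqref{eq:commute}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:weak} shows that (a) implies (b), Theorem~\ref{thm:nec} that (b) implies (c), and Theorem~\ref{thm:suff} that (c) implies (a).
\end{proof}

\section{Applications to growth series}\label{s:appl}

{\bf Standard generators.}
The {\em complete growth series} of $W$ is $\tilde\gamma(z)=\sum_w w\,z^{|w|}\in\Q[W][[z]]$. We write $\tilde\gamma(1/z)=\eps\tilde\gamma(z)$ to mean that there are vectors $A,B$ over $\Q$ and a matrix $Q(z)$ over $z\Q[W][z]$ such that
\[\tilde\gamma(z)=A(I-Q(z))^{-1}B=\eps A(I-Q(1/z))^{-1}B,\]
with both inverses taken over $\Q[W]((z))$. Scott proved this formula for right-angled groups with Eulerian nerve \cite[Section~9]{Scott}.

\begin{corollary}
For any Coxeter group, $\tilde\gamma(1/z)=\eps\tilde\gamma(z)$ if and only if the nerve is Eulerian of sign $\eps$.
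\end{corollary}

\begin{proof}
The substitution $x_\sigma\mapsto w_\sigma z^{|w_\sigma|}$ defines a homomorphism $\Q((\cA))\to\Q[W]((z))$. On power series it factors through $\pi$, so it takes $\hat\chi$ to $\tilde\gamma$. Thus Theorem~\ref{thm:B}(b) gives the formula. Conversely, applying representations of $W$ to the formula gives Theorem~\ref{thm:B}(d).
\end{proof}

{\bf Greedy generators.}
When condition (c) of Theorem~\ref{thm:A} holds, the variables $x_\sigma$ may be specialized independently. For example, the series $\sum_w z^{n(w)}$, where $n(w)$ is the number of letters of $g(w)$, is then reciprocal. The condition can be read off from the Coxeter diagram and the nerve.

\begin{corollary}\hfill
\begin{enumerate}
\item[(a)] The formula $\chi^*=\pm\chi$ holds for every Coxeter group of large type with Eulerian nerve, and for every even Coxeter group with Eulerian flag nerve.
\item[(b)] For the reflection group of a compact Euclidean or hyperbolic polygon, the formula holds unless the polygon is a right triangle, in which case it fails.
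\item[(c)] Among irreducible affine Coxeter groups, it holds exactly for $\tilde A_1$ and $\tilde A_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
In large type no two distinct generators commute. If the nerve is flag, an obstructing triple has type $A_3$, $B_3$ or $H_3$, and so has an odd label. This proves (a).

In (b) and (c) the nerve is a sphere. The three sides in an obstructing triple of a polygon are pairwise adjacent, so the polygon is a triangle, and a triangle gives such a triple exactly when it has a right angle. The irreducible affine diagrams other than $\tilde A_1$ and $\tilde A_2$ are connected, have finite labels, and are not complete.
\end{proof}

\begin{example}
There are many examples in higher dimensions. Take any flag triangulation of a sphere, and choose a set of edges no two of which lie in a common triangle. Give these edges arbitrary finite labels $m\ge3$, give the other edges the label $2$, and put $m=\infty$ for nonadjacent vertices. The resulting group has the given sphere as its nerve and has no obstructing triple.
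\end{example}

\begin{example}
Let $W=\tilde A_2$, whose nerve is not flag. Substitute commuting variables $x$ for the three vertices of $N$ and $y$ for the three edges. For an edge $\tau$ and an element $u\in W_\tau$ of length $k$, let $f_k$ be the image of $\sum_{p_\tau(w)=u}g(w)$. By symmetry it depends only on $k$. Removing the first letter of $g(w)$ and using Lemma~\ref{lem:closure} gives
\[f_3=yf_0,\qquad f_2=xf_1,\qquad f_1-f_3=x(f_0-f_2).\]
The image $\bar\chi$ of $\chi$ equals $f_0+2f_1+2f_2+f_3$. By \eqref{eq:d} with $\sigma=\emptyset$, it also equals $1+3(f_1+f_2)$. Solving, we find
\[\bar\chi(x,y)=\frac{1+2x+3x^2+3y+2xy+x^2y}{(1-x)(1-xy)}.\]
This satisfies $\bar\chi(1/x,1/y)=\bar\chi(x,y)$, as Theorem~\ref{thm:A} predicts. Setting $y=x^3$ gives the ordinary growth series $(1+x+x^2)/(1-x)^2$.
\end{example}

\begin{remark}
When there is an obstructing triple, the series $\hat\chi$ of Theorem~\ref{thm:B} is built from a choice of splitting, and we know only that its coefficients are rational numbers. We do not know whether it can always be taken to be the characteristic series of some other normal form for $W$.
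\end{remark}

\end{document}
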